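\documentclass[a4paper]{amsart}

\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\ch}{ch}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\F{\mathbb{F}}
\def\A{\mathbb{A}}
\def\P{\mathbb{P}}
\def\O{\mathcal{O}}
\def\Fun{{\F_1}}
\def\Gm{\mathbb{G}_m}
\def\Mb{\overline{M}}
\def\du{\amalg}

\newcommand{\dtext}[1]{\emph{\textbf{#1}}}

\title{Moduli spaces of rational curves and their torifications}
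\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
 This paper shows that the moduli space $\Mb_{0,n}$ of stable pointed rational curves is, over $\Z$, a disjoint union of locally closed affine spaces. The cells are unions of boundary strata and carry explicit coordinates. Hence $\Mb_{0,n}$ is a torified variety, with one torus for each trivalent tree, and it descends to $\Fun$ without the use of formal differences. We deduce that the Fulton-MacPherson space $X[n]$ decomposes into affine spaces whenever the smooth scheme $X$ does. We also classify the proper normal irreducible varieties with an affine torification: they are the toric varieties, torified by their orbits. In particular, neither $\Gr(2,4)$ nor $\Mb_{0,n}$ for $n\geq5$ has an affine torification.
\end{abstract}

\maketitle

\tableofcontents


\section*{Introduction}

Every geometry over the field with one element has to say which schemes over $\Z$ descend to $\Fun$. The standard examples, such as toric varieties, Chevalley groups and flag varieties, owe their combinatorial structure to a large group of automorphisms. The moduli spaces $\Mb_{0,n}$ of stable rational curves are natural candidates of a different kind. They are smooth and projective over $\Z$ and have a counting polynomial, but for $n\geq5$ their automorphism groups are finite (\cite{BrunoMella}). This paper shows that they descend to $\Fun$ for the same reason as flag varieties: they are made of affine spaces.

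The subject originates in a remark of Tits (\cite{Tits}), and definitions of varieties over $\Fun$ were given by Soul\'e (\cite{Soule}) and by Connes and Consani (\cite{CC1}, \cite{CC2}), among others. L\'opez Pe\~na and Lorscheid isolated in \cite{LL} the geometric property behind the known examples. They call a scheme torified if it is partitioned into locally closed split tori. A torified variety defines an $\Fun$-scheme in the sense of \cite{CC2} (cf.\ \cite[section 3]{Lorscheid}). The constructions of \cite{LL} in the earlier geometries of \cite{Soule} and \cite{CC1} require an affine torification, one that is compatible with an affine open cover. It is observed in \cite{LL} that the Schubert torification of $\Gr(2,4)$ is incompatible with the Pl\"ucker atlas, and the existence of affine torifications of flag varieties is left open.

The question whether $\Mb_{0,n}$ comes from $\Fun$ was raised by Manin in \cite[section 4]{Manin}. The open part $M_{0,n}$ is not torifiable for $n\geq4$, so the usual stratification does not answer it. Bejleri and Marcolli asserted in \cite{BM}, as an application of a blow-up formula, that $\Mb_{0,n}$ is a variety over $\Fun$ in the sense of affine torifications. We will see that this is impossible for $n\geq5$. Manin and Marcolli subsequently enlarged the framework to constructible torifications, which are formal differences of torifications, and they put such structures on $\Mb_{0,n}$ and on the spaces $T_{d,n}$ of Chen, Gibney and Krashen (\cite{MM}, \cite{CGK}). In a similar spirit, recent cellular computations for $\Mb_{0,n}$ use a notion of cell that admits complements of hyperplane arrangements (\cite{Hennig}). The blow-up constructions of Keel and Kapranov (\cite{Keel}, \cite{Kapranov}) show that $\Mb_{0,n}$ has the motive of a union of affine spaces, but they do not provide the affine spaces.

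Our main result, Theorem \ref{thm_cells}, is a decomposition of $\Mb_{0,n}$ into locally closed subschemes isomorphic to affine spaces over $\Z$. Each cell is a union of topological types, and its closure is a smooth boundary stratum. The cells refine to a torification whose tori correspond to trivalent trees. There are two ingredients. The first is an open affine space in $\Mb_{0,n}$ that depends on an ordering of the markings. The second is a rule for ordering the special points on each component of a reducible curve, chosen so that the resulting products of open cells neither overlap nor leave gaps. Trees in normal form are a familiar tool for the cohomology of $\Mb_{0,n}$, in the work of Yuzvinsky (\cite{Yuzvinsky}) and in the Gr\"obner bases for shuffle operads of Dotsenko and Khoroshkin (\cite{DK}, \cite{Dotsenko}). Our rule is of this kind. Shuffle trees, however, rank a branch by its smallest label, whereas we rank it recursively by the second smallest.

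The result propagates to configuration spaces. If a smooth scheme $X$ over $\Z$ decomposes into affine spaces, then so does its Fulton-MacPherson space $X[n]$, and so do the spaces $T_{d,n}$ (Theorem \ref{thm_FM}). No group action on $X$ is needed. In the opposite direction, we prove that a proper normal irreducible variety has an affine torification only if it is toric, and that the tori are then its orbits (Theorem \ref{thm_affine}). This decides the question for all flag varieties and shows that our torification of $\Mb_{0,n}$ cannot be replaced by an affine one.

The text has five sections. Section \ref{section:torified} recalls decompositions and torifications and collects what we need about actions of $\Gm$. Section \ref{section:curves} constructs the cells of $\Mb_{0,n}$, and section \ref{section:FM} treats configuration spaces. Section \ref{section:affine}, which is independent of these two, classifies affine torifications of proper varieties. The concluding remarks describe two limitations. The gluing maps of the moduli operad cannot all be torified morphisms. Moreover, our decomposition is one in the sense of \cite{LL} and does not in general come from a filtration by closed subsets; we do not know whether a decomposition with this additional property exists.


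\section{Cells and tori}\label{section:torified}

\subsection{Decompositions of schemes}

Schemes are separated and of finite type over $\Z$. The symbols $\A^d$, $\P^d$ and $\Gm^d$ refer to schemes over $\Z$, and $[n]=\{1,\dotsc,n\}$. We follow the terminology of \cite[section 1.1]{LL}.

\begin{definition}
 A \dtext{decomposition} of a scheme $X$ is a finite family of locally closed subschemes whose underlying sets form a partition of $X$. It is a \dtext{cell decomposition} if each member is isomorphic to some $\A^d$, and a \dtext{torification} if each member is identified with a split torus $\Gm^d$. A torification is \dtext{affine} if $X$ is covered by affine open subschemes that are unions of its tori. A morphism between torified schemes is \dtext{torified} if it maps each torus of the source to a torus of the target by a group homomorphism.
\end{definition}

Products of cell decompositions are cell decompositions. If all members of a decomposition of $X$ have cell decompositions, then $X$ has one. The space $\A^d$ decomposes into $2^d$ tori according to which coordinates vanish, so every cell decomposition refines to a torification.

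Torifications do not in general survive a blow-up, even if the counting function allows for it.

\begin{example}\label{ex_blowup}
 Let $B\to T$ be the blow-up of a split torus along a subtorus of codimension at least $2$. Then $B$ is not torifiable. Otherwise $B_\C$ would contain an open torus $T'$. The birational morphism $T'\to T_\C$ is a translate of a homomorphism, hence an isomorphism. Its inverse is a section of $B_\C\to T_\C$, so $T'$ is closed as well as dense in $B_\C$. Thus $B_\C=T_\C$, which is absurd. For the blow-up of $\Gm^2$ in its unit section, the counting function is nevertheless $(q-1)^2+(q-1)+1$.
\end{example}

Two general facts will be used repeatedly. By the \emph{Quillen-Suslin theorem}, finitely generated projective modules over $\Z[y_1,\dotsc,y_c]$ are free (\cite{Quillen}). By the \emph{fibre criterion}, a morphism $X\to Y$ over a base $B$, with $X$ flat over $B$, is an isomorphism if it is so on all geometric fibres (\cite[17.9.5]{EGA}).

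\subsection{Actions of the multiplicative group}

We need the theorem of Bia{\l}ynicki-Birula (\cite{BB}) over $\Z$. The theory over a general base is due to Hesselink (\cite{Hesselink}); see also \cite[section 1]{Richarz}.

\begin{theorem}[Bia{\l}ynicki-Birula, Hesselink]\label{thm_BB}
 Let $\Gm$ act diagonally on $\A^N\times\P^{N'}$, and let $W$ be an invariant closed subscheme that is smooth over $\Z$. Then the fixed point scheme $W^0$ is smooth over $\Z$. For each connected component $F$ of $W^0$, there is an invariant locally closed subscheme $W_F$ of $W$ whose geometric points are those $y$ for which $\lim_{t\to0}t\cdot y$ exists and lies in $F$. The limit defines a smooth affine morphism $W_F\to F$, and the corresponding $\O_F$-algebra is graded in non-negative degrees, with $\O_F$ in degree $0$.
\end{theorem}

\begin{corollary}\label{cor_BB}
 If $W^0$ has a cell decomposition, then every $W_F$ has one.
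\end{corollary}

\begin{proof}
 A cell $\Spec R$ of $W^0$ is connected, so it lies in a single component $F$. Its inverse image in $W_F$ is $\Spec B$ for a smooth graded $R$-algebra $B=R\oplus B_+$. Since $B_+$ is the ideal of a section, the module $P=B_+/B_+^2$ is projective, and $\Sym_R P$ is the associated graded ring of the $B_+$-adic filtration. A homogeneous splitting of $B_+\to P$ gives a homomorphism $\Sym_RP\to B$ that induces this identification. It is an isomorphism because the filtration is finite in each degree. As $P$ is free by the Quillen-Suslin theorem, $\Spec B$ is an affine space over $\Z$.
\end{proof}


\section{Stable rational curves}\label{section:curves}

\subsection{Trees and strata}\label{subsection:strata}

\begin{definition}
 A \dtext{tree} on a non-empty finite set $S$ is a collection $\tau$ of non-empty subsets of $S$ that contains $S$ and all singletons, and in which any two members are nested or disjoint. The singletons are the \dtext{leaves}, the other members are the \dtext{vertices}, and $S$ is the \dtext{root}. The \dtext{children} of a vertex $v$ are the maximal members strictly contained in $v$. They form a partition $\ch_\tau(v)$ of $v$ into at least two parts. The tree is \dtext{binary} if every vertex has two children. For $u\in\tau$, the members contained in $u$ form a tree $\tau|u$ on $u$.
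\end{definition}

For $\#S\geq2$, let $\Mb_S$ be the moduli scheme of stable curves of genus $0$ with markings indexed by $S\du\{\infty\}$. Thus $\Mb_{[n]}=\Mb_{0,n+1}$. It is smooth and projective over $\Z$ of relative dimension $\#S-2$.

The \dtext{type} of such a curve is the following tree on $S$. Each irreducible component $E$ gives a vertex, the set of those $s$ for which the chain of components from $s$ to $\infty$ contains $E$. The members of the tree also index the special points of the curve. A leaf $\{s\}$ corresponds to the marking $s$, the root to the marking $\infty$, and any other vertex to the node that joins its component to that of its parent.

We recall the standard properties of $\Mb_S$ (cf.\ \cite{Knudsen} and \cite{Keel}).

\begin{enumerate}[(M1)]
 \item The curves of type $\tau$ form a locally closed stratum $M_\tau$. For $I\subsetneq S$ with $\#I\geq2$, the curves whose type contains $I$ form a prime divisor $D_I$, which is smooth over $\Z$. These boundary divisors have normal crossings relative to $\Z$.

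 \item The curves whose type contains a tree $\sigma$ form a reduced closed subscheme $\Mb_\sigma$. Gluing gives an isomorphism
 \[
  \prod_{v\text{ vertex of }\sigma}\Mb_{\ch_\sigma(v)} \ \overset\sim\longrightarrow \ \Mb_\sigma .
 \]
 If curves of types $\tau_v$ are glued, then the vertices of the resulting type are the unions $\bigcup_{b\in J}b$, where $J$ runs through the vertices of all $\tau_v$.

 \item For $n\geq3$, the map $\pi:\Mb_{[n]}\to\Mb_{[n-1]}$ that forgets $n$ is the universal curve, and $D_{\{j,n\}}$ is the section of the marking $j$. Let $y$ be a point on a fibre of type $\tau'$. The type of $y\in\Mb_{[n]}$ arises from $\tau'$ by adjoining the leaf $\{n\}$ and making the following change. If $y$ is a non-special point on the component $v$, add $n$ to all members that contain $v$. If $y$ is the special point indexed by $u\in\tau'$, add $n$ to all members that strictly contain $u$, and adjoin $u\cup\{n\}$.

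 \item The open stratum parametrizes distinct points $(x_s)_{s\in S}$ of $\A^1$ up to affine transformations. A monomial $\prod(x_a-x_b)^{e_{ab}}$ with $\sum e_{ab}=0$ is a unit on it. Its order along $D_I$ is the sum of the $e_{ab}$ with $a,b\in I$.
\end{enumerate}

The formula in (M4) expresses that $x_a=x+tu_a$ for $a\in I$ near a general point of $D_I$, where $t$ is a local equation of $D_I$ and the $u_a$ remain distinct.

\subsection{The big cell}

\begin{definition}
 Let $S$ be a totally ordered finite set. A subset $I$ is \dtext{terminal} if $\#I\geq2$ and every element of $S\setminus I$ is smaller than the second smallest element of $I$. The \dtext{big cell} $C_S$ is the open subscheme of $\Mb_S$ obtained by removing all $D_I$ for which $I$ is not terminal.
\end{definition}

Thus $C_S$ consists of the curves all of whose vertices are terminal. The terminal subsets of $[n]$ are the sets
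\[
 \{j\}\cup\{l,l+1,\dotsc,n\}\qquad\text{with }1\leq j<l\leq n .
\]

\begin{lemma}\label{lemma_terminal}
 Let $J$ be terminal in $S$. Then $J$ contains the largest element of $S$. A subset $I$ of $J$ is terminal in $J$ if and only if it is terminal in $S$.
\end{lemma}

\begin{proof}
 The first claim is immediate, and so is the passage from $S$ to $J$. For the converse, note that the elements of $S\setminus J$ are smaller than the second smallest element of $J$, hence smaller than that of $I$.
\end{proof}

Put $P_k=\prod_{i<k}(x_k-x_i)$, so that $P_1=1$. For $3\leq k\leq n$, define
\[
 w_k \ = \ (x_k-x_{k-1})\,\frac{P_{k-2}}{P_{k-1}} .
\]
This monomial has degree $0$, so it is a rational function on $\Mb_{[n]}$.

\begin{lemma}\label{lemma_coordinates}
 The function $w_k$ is regular on $C_{[n]}$, and its zero scheme there is $D_{\{k-1,\dotsc,n\}}\cap C_{[n]}$.
\end{lemma}

\begin{proof}
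 Since $C_{[n]}$ is regular and $w_k$ is a unit on the open stratum, it suffices to find the order of $w_k$ along $D_I$ for a proper terminal subset $I=\{j\}\cup\{l,\dotsc,n\}$. We use (M4).

 The number of factors of $P_m$ with both indices in $I$ is $\max(0,m-l+1)$. Hence $P_{k-2}/P_{k-1}$ contributes $-1$ if $k>l$, and $0$ otherwise. The factor $x_k-x_{k-1}$ contributes $1$ if $k>l$, and also if $k=l$ and $j=l-1$; otherwise it contributes $0$. So the order is $1$ for $I=\{k-1,\dotsc,n\}$ and $0$ for all other $I$.
\end{proof}

\begin{proposition}\label{prop_big_cell}
 The morphism $(w_3,\dotsc,w_n):C_{[n]}\to\A^{n-2}$ is an isomorphism.
\end{proposition}

\begin{proof}
 We use induction on $n$. For $n=2$, both sides are $\Spec\Z$. Let $n\geq3$. The terminal subsets of $[n]$ are the pairs $\{j,n\}$ and the sets $I\cup\{n\}$ with $I$ terminal in $[n-1]$.

 Let $y$ be a geometric point of $\Mb_{[n]}$ of type $\tau$, and let $\tau'$ be the type of $\pi(y)$. By (M3), for each vertex $I$ of $\tau'$, at least one of $I$ and $I\cup\{n\}$ is a vertex of $\tau$. If $y\in C_{[n]}$, then all vertices of $\tau$ contain $n$, so $I\cup\{n\}$ is a vertex and $I$ is terminal in $[n-1]$. Therefore $\pi$ restricts to a flat morphism $C_{[n]}\to C_{[n-1]}$.

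 We determine its fibres. Assume that $\pi(y)\in C_{[n-1]}$. All vertices of $\tau'$ contain $n-1$, so they form a chain $I_1\subsetneq\dotsb\subsetneq I_r=[n-1]$. Let $E$ be the component $I_1$ of the curve, with the special point indexed by $I_1$ removed. Then $E$ is an affine line. It is open in the curve, and its special points are the markings $j\in I_1$, among them $n-1$. If $y\in E$, then by (M3) the vertices of $\tau$ are the sets $I_i\cup\{n\}$, together with $\{j,n\}$ if $y$ is the marking $j$. All of these are terminal. If $y\notin E$, then $I_1$ is a vertex of $\tau$, and it is not terminal because it misses $n$. So the fibre of $C_{[n]}\to C_{[n-1]}$ is $E$.

 By Lemma \ref{lemma_coordinates}, the zero scheme of $w_n$ is the section of the marking $n-1$. The restriction of $w_n$ to the affine line $E$ is thus a polynomial with a single simple zero, so it has degree $1$. By the fibre criterion,
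 \[
  (\pi,w_n):\ C_{[n]}\ \longrightarrow\ C_{[n-1]}\times\A^1
 \]
 is an isomorphism. Since $w_3,\dotsc,w_{n-1}$ are pulled back from $C_{[n-1]}$, the claim follows.
\end{proof}

\subsection{Admissible trees}

Let $S$ be totally ordered. To form big cells in the factors of $\Mb_\sigma$, we have to order the children of each vertex of $\sigma$.

\begin{definition}\label{def_admissible}
 Let $\sigma$ be a tree on $S$. The \dtext{label} of a leaf $\{s\}$ is $s$. The label of a vertex is, recursively, the second smallest among the labels of its children. We order the children of each vertex by their labels.

 The tree $\sigma$ is \dtext{admissible} if the largest child of every vertex is a leaf. A tree $\tau$ on $S$ \dtext{belongs to} $\sigma$ if $\sigma\subseteq\tau$ and every member of $\tau\setminus\sigma$ is the union of a terminal subset of $\ch_\sigma(v)$ for some vertex $v$ of $\sigma$.
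\end{definition}

The label of $u\in\sigma$ is an element of $u$, so distinct children have distinct labels. It depends only on the tree $\sigma|u$. If $\tau$ belongs to $\sigma$ and $u\in\sigma$, then $\tau|u$ belongs to $\sigma|u$.

\begin{proposition}\label{prop_trees}
 Every tree on $S$ belongs to exactly one admissible tree.
\end{proposition}

\begin{proof}
 We use induction on $\#S$, the case $\#S=1$ being trivial. Let $\tau$ be a tree on $S$, and let $u_1,\dotsc,u_m$ be the children of its root. By induction, $\tau|u_i$ belongs to a unique admissible tree $\sigma_i$ on $u_i$. Let $\ell_i$ be the label of $u_i$ in $\sigma_i$, and choose the numbering so that $\ell_1<\dotsb<\ell_m$. Put
 \[
  \sigma \ = \
  \begin{cases}
   \{S\}\cup\sigma_1\cup\dotsb\cup\sigma_m & \text{if $u_m$ is a leaf,}\\
   \bigl(\{S\}\cup\sigma_1\cup\dotsb\cup\sigma_m\bigr)\setminus\{u_m\} & \text{otherwise.}
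  \end{cases}
 \]

 In the first step, we show that $\sigma$ is admissible and that $\tau$ belongs to it. A vertex $v\neq S$ of $\sigma$ has the same children, in the same order, as in the tree $\sigma_i$ that contains it. So only the root needs attention, and both claims are clear if $u_m$ is a leaf.

 Assume that $u_m$ is a vertex, and put $J=\ch_{\sigma_m}(u_m)$. Then
 \[
  \ch_\sigma(S)\ =\ \{u_1,\dotsc,u_{m-1}\}\cup J .
 \]
 The second smallest element of $J$ has the label $\ell_m$, so $J$ is terminal in $\ch_\sigma(S)$. By Lemma \ref{lemma_terminal}, the largest child of $S$ is the largest element of $J$, which is a leaf because $\sigma_m$ is admissible. Thus $\sigma$ is admissible. A member of $\tau\setminus\sigma$ that is not contained in an element of $\ch_\sigma(S)$ is the union of a terminal subset of $J$; this includes $u_m$, the union of $J$ itself. By Lemma \ref{lemma_terminal}, such a subset is terminal in $\ch_\sigma(S)$. Hence $\tau$ belongs to $\sigma$.

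 In the second step, we prove uniqueness. Let $\tau$ belong to an admissible tree $\sigma'$, and put $B=\ch_{\sigma'}(S)$. For $b\in B$, the tree $\tau|b$ belongs to the admissible tree $\sigma'|b$. Let $\mathcal U$ be the set of members of $\tau\setminus\sigma'$ that are not contained in any $b\in B$. They are unions of proper terminal subsets of $B$.

 If $\mathcal U$ is empty, then $B=\{u_1,\dotsc,u_m\}$, and $\sigma'|u_i=\sigma_i$ by induction. The largest element of $B$ is $u_m$, which is therefore a leaf. So $\sigma'=\sigma$.

 Otherwise, all members of $\mathcal U$ contain the largest element of $B$, so they form a chain. Let $u$ be the biggest one, and let $J\subsetneq B$ be the terminal subset with union $u$. The children of $S$ in $\tau$ are $u$ and the elements of $B\setminus J$. Consider the tree
 \[
  \sigma'' \ = \ \{u\}\cup\bigcup_{b\in J}\sigma'|b
 \]
 on $u$. It is admissible, since the largest element of $J$ is that of $B$. By Lemma \ref{lemma_terminal}, $\tau|u$ belongs to it. By induction, $\sigma_1,\dotsc,\sigma_m$ are therefore $\sigma''$ and the trees $\sigma'|b$ with $b\in B\setminus J$, in some order. The label of $u$ in $\sigma''$ is that of the second smallest element of $J$. As $J$ is terminal, it exceeds the labels of all $b\in B\setminus J$. Hence $u=u_m$, this member is not a leaf, and again $\sigma'=\sigma$.
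\end{proof}

\subsection{Moduli spaces as torified varieties}

For an admissible tree $\sigma$ on $[n]$, define
\[
 C_\sigma \ = \ \prod_{v\text{ vertex of }\sigma} C_{\ch_\sigma(v)} \ \subseteq \ \Mb_\sigma ,
\]
where the sets $\ch_\sigma(v)$ are ordered by labels and the inclusion is given by (M2).

\begin{theorem}\label{thm_cells}
 Let $n\geq2$. The subschemes $C_\sigma$, where $\sigma$ runs through the admissible trees on $[n]$, form a cell decomposition of $\Mb_{0,n+1}$ over $\Z$. If $\sigma$ has $r$ vertices, then $C_\sigma\simeq\A^{n-1-r}$. The cell $C_\sigma$ is a union of strata $M_\tau$, and it is open and dense in $\Mb_\sigma$.
\end{theorem}

\begin{proof}
 By construction, $C_\sigma$ is open and dense in the closed subscheme $\Mb_\sigma$, so it is locally closed. By Proposition \ref{prop_big_cell}, it is an affine space. Each member of $\sigma$ other than the root is the child of one vertex, so its dimension is
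 \[
  \sum_v\bigl(\#\ch_\sigma(v)-2\bigr)\ =\ (n+r-1)-2r\ =\ n-1-r .
 \]
 By (M2), a curve lies in $C_\sigma$ if and only if its type belongs to $\sigma$. Proposition \ref{prop_trees} shows that this happens for exactly one admissible $\sigma$.
\end{proof}

\begin{corollary}\label{cor_torified}
 The scheme $\Mb_{0,n+1}$ has a torification whose tori are unions of strata. Each torus contains exactly one stratum $M_\tau$ with $\tau$ binary.
\end{corollary}

\begin{proof}
 Decompose each $C_\sigma$ according to the vanishing of the coordinates $w_k$ of its factors. By Lemma \ref{lemma_coordinates}, the vanishing of a coordinate depends only on the type of the curve, so the tori are unions of strata.

 For a stable curve in $\Mb_{0,n+1}(\F_2)$, all components and special points are defined over $\F_2$. Since $\P^1(\F_2)$ has three elements, the type is binary. Conversely, $M_\tau=\Spec\Z$ for binary $\tau$. The last claim follows because a split torus has exactly one point over $\F_2$.
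\end{proof}

\begin{example}
 Consider the del Pezzo surface $\Mb_{0,5}$, for which $n=4$. The proper terminal sets are $14$, $24$, $34$, $134$ and $234$. With $x_1=0$ and $x_2=1$, we have
 \[
  x_3=1+w_3\qquad\text{and}\qquad x_4=(1+w_3)(1+w_3w_4).
 \]
 The divisors $D_{234}$, $D_{34}$, $D_{134}$, $D_{14}$ and $D_{24}$ meet the big cell in the zero sets of $w_3$, $w_4$, $1+w_3$, $1+w_3w_4$ and $1+(1+w_3)w_4$, respectively. The other cells are the five affine lines
 \[
  D_{12}\setminus D_{123},\quad D_{13}\setminus D_{123},\quad D_{23}\setminus D_{123},\quad D_{123}\setminus D_{12},\quad D_{124}\setminus D_{12}
 \]
 and the point $D_{12}\cap D_{123}$. This gives
 \[
  \Mb_{0,5} \ = \ \A^0\du5\A^1\du\A^2 \ = \ 7\Gm^0\du7\Gm^1\du\Gm^2 ,
 \]
 with one torus for each of the $15$ binary trees.
\end{example}

\begin{remark}
 Counting points shows that the Betti number $b_{2l}(\Mb_{0,n+1})$ is the number of admissible trees on $[n]$ with $n-1-l$ vertices. For instance, the tree with the two vertices $I$ and $[n]$ is admissible if and only if $I$ is not terminal. There are $2^n-n-1-\binom n2$ such sets, in agreement with the Picard number found by Keel (\cite{Keel}).
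\end{remark}


\section{Fulton and MacPherson's configuration spaces}\label{section:FM}

\subsection{Configuration spaces over $\Z$}

Let $X$ be smooth over $\Z$ of pure relative dimension $d\geq1$, and let $S$ be a non-empty finite set. In this section, $I$ and $J$ denote subsets of $S$ with at least two elements. Let $\Delta_I\subseteq X^S$ be the locus where the coordinates indexed by $I$ agree.

\begin{definition}
 The \dtext{Fulton-MacPherson space} $X[S]$ is the blow-up of $X^S$ in the product of the ideals of all $\Delta_I$. For a locally closed subscheme $Y$ of $X$, we denote by $X[S]_Y$ the inverse image of $Y^S$ in $X[S]$. We put $T_{d,S}=\A^d[S]_{\{0\}}$. For $S=[n]$, we write $X[n]$ and $T_{d,n}$.
\end{definition}

Over a field, this definition gives the spaces of \cite{FM} and \cite{CGK} (cf.\ \cite[Thm.\ 1.3]{Li}).

For affine space, there are explicit equations. Let $V=\Z^d$, and let $V_I$ be the quotient of $V^I$ by the diagonal. Denote by $\P(V_I)$ the space of lines in $V_I$. Let
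\[
 W \ \subseteq \ (\A^d)^S\times\prod_I\P(V_I)
\]
be the closed subscheme of those $(x,(L_I))$ for which the image of $x$ in $V_I$ lies in $L_I$ for all $I$, and the image of $L_J$ in $V_I$ lies in $L_I$ for all $I\subset J$. These conditions define the functor of compatible screens. By \cite[Thm.\ 4]{FM}, the fibre of $W$ over an algebraically closed field $k$ is therefore the configuration space of $\A^d_k$, which is smooth and irreducible (see also \cite[section 3.2]{CGK}).

\begin{lemma}\label{lemma_W}
 The scheme $W$ is smooth over $\Z$ and equal to $\A^d[S]$.
\end{lemma}

\begin{proof}
 The blow-up of an integral scheme in a product of non-zero ideals is the main component of the fibre product of the separate blow-ups. So $\A^d[S]$ is the closure in $W$ of the open subscheme where the $x_s$ are distinct. It is integral, and flat over $\Z$. This open subscheme is dense in every fibre of $W$, and these fibres are reduced, so $\A^d[S]$ and $W$ have the same fibres. By flatness, the ideal $\mathcal I$ of $\A^d[S]$ in $W$ satisfies $\mathcal I\otimes_\Z k=0$ for every prime field $k$. By Nakayama's lemma, $\mathcal I=0$. Thus $W$ is flat with smooth fibres.
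\end{proof}

For $d=1$ and $\#S\geq2$, we have $T_{1,S}\simeq\Mb_S$, in the following way. Given a tree $\tau$, let $v_\tau(I)$ be its smallest vertex that contains $I$. For a curve of type $\tau$, contract all components except $v_\tau(I)$, and put $\infty$ at infinity. The positions of the markings in $I$ are not all equal, so they span a line $L_I$. This defines a morphism $\Mb_S\to T_{1,S}$ over $\Z$. It is an isomorphism over every field (cf.\ \cite{DP} and \cite[section 3.4]{CGK}), hence an isomorphism by the fibre criterion. For $I\subset J$, the description shows that
\begin{equation}\label{eq_vanishing}
 \text{$L_J$ maps to zero in $V_I$}\quad\Longleftrightarrow\quad v_\tau(I)\neq v_\tau(J).
\end{equation}

\subsection{Configurations in affine space}

As in Kontsevich's localization for stable maps (\cite{Kontsevich}), the fixed loci of a torus turn out to be products of moduli spaces of curves.

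\begin{lemma}\label{lemma_fixed}
 Let $\#S\geq2$, and let $\Gm$ act on $\A^d$ with distinct non-zero weights. Then the fixed point scheme $W^0$ of $W=\A^d[S]$ is a disjoint union of schemes isomorphic to closed strata $\Mb_\sigma$ of $\Mb_S$.
\end{lemma}

\begin{proof}
 On $W^0$, we have $x=0$, and each $L_I$ lies in one of the $d$ weight spaces of $V_I$, which are copies of $\Z^I/\Z$. So $W^0$ is a disjoint union of open and closed subschemes $F_\kappa$, where $\kappa(I)\in[d]$ indicates the weight space that contains $L_I$.

 Let $I\subset J$. If $\kappa(I)=\kappa(J)$, then the condition on $L_I$ and $L_J$ is the same as for $d=1$. If $\kappa(I)\neq\kappa(J)$, it says that $L_J$ maps to zero. Thus $F_\kappa$ is a closed subscheme of $T_{1,S}=\Mb_S$. It is reduced by Theorem \ref{thm_BB} and Lemma \ref{lemma_W}. By \eqref{eq_vanishing}, it consists of the curves whose type $\tau$ satisfies
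 \begin{equation}\label{eq_colour}
  \kappa(I)=\kappa(v_\tau(I))\qquad\text{for all }I .
 \end{equation}

 Let $\tau$ be such a tree. Delete all vertices other than the root on which $\kappa$ takes the same value as on their parent, and call the result $\sigma$. Then $\sigma$ satisfies \eqref{eq_colour}, and $\kappa$ differs on any two adjacent vertices of $\sigma$. Consequently, the children of a vertex $v$ of $\sigma$ that are not leaves are the maximal subsets $I\subset v$ with $\kappa(I)\neq\kappa(v)$. Starting from the root, we see that $\sigma$ is determined by $\kappa$. Hence $F_\kappa\subseteq\Mb_\sigma$.

 Conversely, if $\tau'\supseteq\sigma$, then $v_\sigma(v_{\tau'}(I))=v_\sigma(I)$ for all $I$, so \eqref{eq_colour} for $\sigma$ implies \eqref{eq_colour} for $\tau'$. Therefore $F_\kappa=\Mb_\sigma$ whenever $F_\kappa$ is not empty.
\end{proof}

\begin{proposition}\label{prop_linear}
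 Let $0\leq c\leq d$, and let $\A^c\subseteq\A^d$ be spanned by the first $c$ coordinate axes. Then $\A^d[S]_{\A^c}$ has a cell decomposition.
\end{proposition}

\begin{proof}
 We may assume that $\#S\geq2$. Let $\Gm$ act on $\A^d$ with distinct weights, of which the first $c$ are positive and the others negative. By Lemma \ref{lemma_W} and the Segre embedding, Theorem \ref{thm_BB} applies to $W$. Since $W$ is proper over $(\A^d)^S$, a geometric point has a limit for $t\to0$ if and only if it lies over $(\A^c)^S$. The schemes $W_F$ are reduced, so they form a decomposition of $\A^d[S]_{\A^c}$. By Lemma \ref{lemma_fixed}, (M2) and Theorem \ref{thm_cells}, the scheme $W^0$ has a cell decomposition. Now apply Corollary \ref{cor_BB}.
\end{proof}

\subsection{Configuration spaces as torified varieties}

\begin{lemma}\label{lemma_local}
 Let $Y\simeq\A^c$ be a locally closed subscheme of $X$. Then $X[S]_Y\simeq\A^d[S]_{\A^c}$.
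\end{lemma}

\begin{proof}
 After shrinking $X$, we may assume that $Y$ is closed. Both schemes are smooth over $\Z$, so the immersion is regular. Its conormal module is free of rank $d-c$ by the Quillen-Suslin theorem. The infinitesimal neighbourhoods $Y_k$ of $Y$ are affine because $Y$ is. Hence the coordinates of $Y$ and a basis of the conormal module lift compatibly to all $Y_k$. The lifts define a homomorphism
 \[
  \Z[y_1,\dotsc,y_c][[z_1,\dotsc,z_{d-c}]] \ \longrightarrow \ \varprojlim\O(Y_k).
 \]
 It is an isomorphism on associated graded rings, and thus an isomorphism. So the formal completion of $X$ along $Y$ is isomorphic to that of $\A^d$ along $\A^c$.

 Taking the $S$-th power identifies the completion of $X^S$ along $Y^S$ with that of $(\A^d)^S$ along $(\A^c)^S$. The identification commutes with the projections, so it matches the completed ideals of the diagonals $\Delta_I$. If $\mathcal J$ is the product of the ideals of the diagonals and $\mathcal K$ is the ideal of $Y^S$, then
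 \[
  X[S]_Y \ = \ \Proj\,\bigoplus_{k\geq0}\mathcal J^k/\mathcal K\mathcal J^k .
 \]
 Since completion is exact on coherent sheaves, this graded algebra depends only on the completions of $\mathcal J$ and $\mathcal K$. The lemma follows.
\end{proof}

\begin{theorem}\label{thm_FM}
 Let $X$ be smooth over $\Z$ of pure relative dimension $d\geq1$. If $X$ has a cell decomposition, then $X[n]$ has a cell decomposition for every $n$. The spaces $T_{d,n}$ have cell decompositions as well. In particular, all of these schemes are torifiable.
\end{theorem}

\begin{proof}
 The claim on $T_{d,n}$ is the case $c=0$ of Proposition \ref{prop_linear}.

 The scheme $X^n$ decomposes into the products $Z=Y_1^{S_1}\times\dotsb\times Y_r^{S_r}$, where $[n]=S_1\du\dotsb\du S_r$ is a partition and the $Y_i$ are distinct cells of $X$. It suffices to decompose the inverse image of each $Z$ in $X[n]$.

 Since the $Y_i$ are disjoint, $Z$ lies in the open subscheme $U\subseteq X^n$ where $x_a\neq x_b$ whenever $a$ and $b$ are in different blocks. A diagonal $\Delta_I$ meets $U$ only if $I$ is contained in a block. Blow-ups commute with flat base change, and each $X[S_i]$ is flat over $\Z$. Blowing up the ideals of one block at a time, we find that $X[n]$ and $\prod_iX[S_i]$ agree over $U$. The inverse image of $Z$ is therefore $\prod_iX[S_i]_{Y_i}$. Each factor has a cell decomposition by Lemma \ref{lemma_local} and Proposition \ref{prop_linear}.
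\end{proof}

\begin{remark}
 The theorem applies to flag varieties, to smooth projective toric varieties and, by Theorem \ref{thm_cells}, to $X=\Mb_{0,m}$. It would not be enough to assume that $X$ is torified. Indeed, $\Gm[3]$ is the blow-up of $\Gm^3$ along the small diagonal, which is not torifiable by Example \ref{ex_blowup}.
\end{remark}


\section{Affine torifications}\label{section:affine}

\subsection{Proper affinely torified varieties as toric varieties}

Toric varieties are understood to be the schemes over $\Z$ defined by fans (cf.\ \cite{Fulton}). Their orbits form an affine torification by \cite[section 1.3.3]{LL}. We prove the converse in the proper case. Only the open torus is needed to obtain the toric structure.

\begin{proposition}\label{prop_toric}
 Let $X$ be integral and proper over $\Z$, and let $T\subseteq X$ be an open split torus. Assume that $X$ is covered by affine open subschemes that contain $T$. Then the normalization of $X$ is a toric variety with torus $T$, and these subschemes pull back to affine toric charts.
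\end{proposition}

\begin{proof}
 The normalization is finite over $X$ and an isomorphism over $T$, so we may assume that $X$ is normal. Let $\{U_j\}$ be a finite cover by affine open subschemes that contain $T$. We can include any given such subscheme, and we can assume that the cover is closed under intersections. Write $T=\Spec\Z[M]$, and let $N$ be the dual of the lattice $M$. Choose finitely many generators of each ring $\O(U_j)\subseteq\Z[M]$, and let $E_j\subset M$ be the set of exponents that occur in them.

 In the first step, we construct a birational morphism from a toric variety to $X$. Let $E\subset M$ be a finite generating set that contains all $E_j$. The hyperplanes $m^\perp$ for $m\in E\setminus\{0\}$ cut $N_\R$ into a complete fan. Let $Y$ be its toric variety, let $\gamma$ be a maximal cone, and choose $\nu\in N$ in the interior of $\gamma$. Then
 \[
  \textstyle\sum a_m\chi^m \ \longmapsto \ \min\{\langle m,\nu\rangle\mid a_m\neq0\}
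 \]
 extends to a valuation of the function field of $X$. By properness, it has a centre on some $U_j$, so it is non-negative on $\O(U_j)$. This means that $\langle m,\nu\rangle\geq0$ for all $m\in E_j$. No element of $E$ changes sign on $\gamma$, and therefore $\O(U_j)\subseteq\Z[\gamma^\vee\cap M]$. So the inclusion $T\to X$ extends to the chart of $\gamma$. As $X$ is separated, the extensions glue to a morphism $f:Y\to X$. It is proper and birational, and $f_*\O_Y=\O_X$ since $X$ is normal.

 In the second step, we show that each $U_j$ is toric. The inclusion $U_j\to X$ is an affine morphism, and hence so is $f^{-1}(U_j)\to Y$. The complement of $f^{-1}(U_j)$ has thus pure codimension $1$ in $Y$ (\cite[21.12.7]{EGA}). It does not meet $T$, so it is a union of toric prime divisors. Let $\gamma_j$ be the cone spanned by the rays of the remaining toric divisors. Since $Y$ is normal,
 \[
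  \O(U_j) \ = \ \O(f^{-1}(U_j)) \ = \ \Z[\gamma_j^\vee\cap M] .
 \]
 The cone $\gamma_j$ is strictly convex because this ring has the same field of fractions as $\Z[M]$.

 Finally, let $U_l=U_j\cap U_k$. The inclusions of $U_l$ into $U_j$ and $U_k$ are open immersions of affine toric varieties, so $\gamma_l$ is a face of both $\gamma_j$ and $\gamma_k$. By separatedness, $\O(U_l)$ is generated by $\O(U_j)$ and $\O(U_k)$, so $\gamma_l=\gamma_j\cap\gamma_k$. Hence the $\gamma_j$ and their faces form a fan, and $X$ is its toric variety.
\end{proof}

\begin{theorem}\label{thm_affine}
 Let $X$ be integral and proper over $\Z$, with an affine torification. Then the normalization of $X$ is toric. If $X$ is normal, then the open torus acts on $X$, and the torification is the decomposition into orbits.
\end{theorem}

\begin{proof}
 The torus $T$ that contains the generic point is open in $X$, and it lies in every non-empty open union of tori. So Proposition \ref{prop_toric} applies.

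 Let $X$ be normal. An affine cover by unions of tori consists of toric charts, so it includes the charts of all maximal cones. Every cone of a complete fan is an intersection of maximal cones. Hence every toric chart is a union of tori, and then so is every orbit. Each orbit and each torus has exactly one point over $\F_2$. Thus every orbit consists of a single torus.
\end{proof}

\subsection{Flag varieties and moduli spaces}

\begin{corollary}\label{cor_not_affine}\hfill
 \begin{enumerate}
  \item A flag variety $G/P$ of a split Chevalley scheme has an affine torification if and only if it is a product of projective spaces. In particular, $\Gr(k,n)$ has none for $2\leq k\leq n-2$.
  \item The moduli space $\Mb_{0,n}$ has an affine torification if and only if $n\leq4$.
 \end{enumerate}
\end{corollary}

\begin{proof}
 Products of projective spaces, among them $\Mb_{0,3}$ and $\Mb_{0,4}$, are toric. By Theorem \ref{thm_affine}, it remains to see that the other varieties are not toric over $\C$.

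 (1): A projective toric variety with a transitive action of a semisimple group is a product of projective spaces (\cite{AG}).

 (2): Let $n\geq5$. The forgetful map $g:\Mb_{0,n}\to\Mb_{0,5}$ is proper and satisfies $g_*\O=\O$. By Blanchard's lemma (\cite[Prop.\ 4.2.1]{BSU}), every action of a connected algebraic group on the source descends along such a map. If $\Mb_{0,n}$ were toric, a torus would act on $\Mb_{0,5}$ with a dense orbit. But $\Mb_{0,5}$ is the blow-up of the plane in four general points, and its automorphism group is finite.
\end{proof}

Part (2) shows that the assertion of \cite{BM} on affine torifications of $\Mb_{0,n}$ cannot hold. Corollary \ref{cor_torified} and Theorem \ref{thm_FM} give correct statements to take its place, for $\Mb_{0,n}$, $T_{d,n}$ and $\P^d[n]$.


\section{Concluding remarks}

\subsection{On the moduli operad over $\Fun$}

The spaces $\Mb_{0,n+1}$ form an operad, whose compositions are the inclusions of the boundary divisors. Manin and Marcolli realize these maps over $\Fun$ as morphisms of constructible torifications (\cite{MM}). Corollary \ref{cor_torified} removes the need for formal differences from the objects of the operad. For the morphisms, some enlargement of the category of \cite{LL} is unavoidable.

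\begin{proposition}
 Let $n\geq4$. There are no torifications of $\Mb_{0,n+1}$ and of its boundary divisors for which all inclusions $D_I\to\Mb_{0,n+1}$ are torified morphisms.
\end{proposition}

\begin{proof}
 Assume the contrary, and pass to the fibres over $\C$. Let $T$ be the open torus, and let $\rho$ be the Picard number. If the complement of $T$ has $e$ irreducible components, then the exact sequence
 \[
  0\longrightarrow\O(T)^\times/\C^\times\longrightarrow\Z^e\longrightarrow\Pic\Mb_{0,n+1}\longrightarrow0
 \]
 gives $e=\rho+n-2$. The same sequence for the big cell shows that $\rho$ is the number of $D_I$ with $I$ not terminal. So there are $\rho+\binom n2-1$ boundary divisors in total.

 If $D_I$ meets $T$, then the open torus of $D_I$ maps to $T$ by a homomorphism, and $D_I$ contains the unit element of $T$. Since the boundary has normal crossings, this happens for at most $n-2$ divisors. All others are components of the complement of $T$. Hence $\binom n2-1\leq2(n-2)$, which fails for $n\geq4$.
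\end{proof}

\subsection{Loose ends}

Call a decomposition \dtext{filtrable} if its members can be numbered so that every initial union is closed. In this case, the closure of a member meets no later member. Schubert decompositions are filtrable, and the condition is often included in the notion of an affine paving. It plays no role for torifications, and our decomposition does not satisfy it in general.

To see this, let $n=6$. For a set $I$ that is not terminal, write $C(I)$ for the cell of the tree with the vertices $I$ and $[6]$. Its closure is $D_I$. The sets $1256$, $34$, $346$ and $15$ are not terminal, and their labels are $2$, $4$, $4$ and $5$, respectively. By Definition \ref{def_admissible}, the intersections
\[
 D_{34}\cap C(1256),\qquad D_{346}\cap C(34),\qquad D_{15}\cap C(346),\qquad D_{1256}\cap C(15)
\]
are all non-empty. These four cells form a cycle, so they admit no numbering as above. Whether $\Mb_{0,n}$ has a filtrable cell decomposition for all $n$ remains open.

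A second question concerns the other wonderful compactifications of De Concini and Procesi (\cite{DP}). Their counting functions give no obstruction to a cell decomposition. Our proof, however, uses the freedom to reorder the special points on every component, and this freedom has no evident counterpart for a general arrangement of hyperplanes.


\end{document}
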